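\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\B{{\mathcal B}}
\def\eps{{\varepsilon}}
\numberwithin{equation}{section}

\begin{document}
\title{Poisson cages and doubly exponential slowdown\\ in the ideal gas of crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a gas of infinitely thin three-dimensional crosses that have fixed random orientations and cannot pass through each other. Its equilibrium is a Poisson process, but its dynamics is glassy. Simulations by van Ketel, Das and Frenkel (2005) and Charbonneau, Das and Frenkel (2008) indicate that the slowdown is exponential in the density $n$. We prove that, asymptotically, it is much stronger. With high probability, neighboring crosses keep their relative positions up to time $\exp(\exp(cn^{1/7}))$. This holds for a general class of equilibrium dynamics, including the Newtonian and the Brownian one, uniformly in the size of the system. For Brownian crosses we deduce that the self-diffusion coefficient is at most $\exp(-\exp(cn^{1/7}))$. The proof finds in the initial Poisson process a closed shell that can essentially only be translated and dilated, and that no particle can cross.
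\end{abstract}

\section{Introduction}\label{s1}
Systems of infinitely thin hard particles are basic models for entangled fluids. They exclude no volume, so their equilibrium is a Poisson process at every density. Any slowdown of their motion is therefore of purely kinetic origin. A straight needle can always slide along its axis, and the predicted slowdown is polynomial in the density (see \cite{DE86,FM83,Sz93}). A branched particle has no such way out. In this article we study the standard model with branched particles, which was introduced in \cite{KDF05} as a glass former without static structure.

A \emph{cross} is the union of three mutually orthogonal unit segments with a common midpoint. The centres of the crosses form a Poisson process of intensity $n$ in $\R^3$. The orientations are independent and uniform, and they do not change in time. The crosses move without passing through each other. The main question about this model is how its relaxation time and its self-diffusion coefficient $D$ depend on large $n$. Simulations of the Newtonian dynamics for $n\le 30$ show an exponential growth of the relaxation time, and \cite{CDF08} reports the fit $D\approx\exp(-0.42\,n)$. The explanation proposed there is that diffusion is enabled by a cavity of fixed volume, whose Poisson probability is exponentially small. The model is accordingly compared with strong glass formers. A dynamic mean-field theory for crosses is developed in \cite{SS11}. We are not aware of any rigorous bound that shows a slowdown in this model.

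We show that the exponential law fails as $n\to\infty$. Our first result (Theorem \ref{thcage}) concerns any equilibrium dynamics that satisfies a mild bound on the speed of the particles. It says that neighboring crosses stay together for a time that is doubly exponential in $n^{1/7}$, and that no cavity of fixed volume suffices to separate them. Our second result (Theorem \ref{thdiff}) is the bound
\begin{align*}
D\le \exp\big(-\exp(cn^{1/7})\big)
\end{align*}
for Brownian crosses in all sufficiently large periodic boxes. Both statements are asymptotic and do not conflict with the data at moderate densities. We do not claim that the exponent $1/7$ is optimal, and we prove no lower bound on $D$.

Rigorous results of a similar form are known on lattices. For the Kob--Andersen model \cite{KA93}, the time scales were shown in \cite{TBF05} to be governed by iterated exponentials. Its self-diffusion coefficient is positive by \cite{BT18}, and its rate of decay is found in \cite{ES21}. In that model the constraint is built into the jump rates, whereas here it has to be derived from the geometry. In the continuum, positivity of the self-diffusion coefficient of Brownian hard balls is proved in \cite{Os98}. The elasticity of entangled wire frames and the self-caging of rod packings are discussed at a physical level in \cite{KDE21} and \cite{JM26}. Our proof uses three classical ideas. The first is the rigidity of frameworks with prescribed edge directions (see \cite{Wh96}). The second is John's observation \cite{Jo61} that the linear part of a map with small strain varies only logarithmically across scales. The third is the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ88}.

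In Section \ref{s2} we define the dynamics and prove an elementary lemma on approximate dilations. Section \ref{s3} contains the general caging theorem. In Section \ref{s4} we apply it to the self-diffusion of Brownian crosses.

\section{Preliminaries}\label{s2}
\subsection{Crosses and admissible dynamics}
We write $B(x,s)$ for the closed ball with centre $x$ and radius $s$, and $I=(e_1,e_2,e_3)$ for the standard basis of $\R^3$. A \emph{frame} is a positively oriented orthonormal basis $R=(u_1,u_2,u_3)$. The cross with centre $x$ and frame $R$ is the set $x+\bigcup_\alpha[-\frac12,\frac12]u_\alpha$, and we call the $u_\alpha$ its \emph{arms}. Two frames are \emph{$\eta$-close} if corresponding arms are at distance at most $\eta$. For any two frames $(u_\alpha)$, $(v_\beta)$ and any $d\in\R^3$ we have
\begin{align}
\sum_{\alpha,\beta=1}^3\big(d\cdot(u_\alpha\times v_\beta)\big)^2=\sum_{\alpha=1}^3|d\times u_\alpha|^2=2|d|^2.\label{nine}
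\end{align}

Let $u$ and $v$ be arms of two crosses with centres $x$ and $x'$, and assume that $|u\times v|\ge 1/4$. If $(x-x')\cdot(u\times v)=0$, then $x+su=x'+s'v$ with $|s|,|s'|\le4|x-x'|$. Hence the crosses touch if in addition $|x-x'|\le1/9$. At such distances, a change of sign of $(x-x')\cdot(u\times v)$ means that the arms pass through each other. Condition (ii) below forbids this, and it is all that we use about the interaction.

We consider random families of crosses with time-independent frames and continuous trajectories $X_i:[0,\infty)\to\R^3$ of their centres. We put $x_i:=X_i(0)$. The family is $\Lambda\Z^3$-periodic for some $\Lambda>0$, and $\Lambda=\infty$ stands for a system without periodicity. For $\Lambda<\infty$, a Poisson process means the periodic extension of a Poisson process on the torus $\R^3/\Lambda\Z^3$.

\begin{definition}\label{defadm}
Let $n,K\ge1$. Such a family is an \emph{admissible dynamics} with density $n$ and constant $K$ if its law is translation invariant and the following holds.
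\begin{enumerate}
\item[(i)] At every integer time the centres form a Poisson process of intensity $n$. Given the initial centres, the frames are independent and uniformly distributed (up to periodicity).
\item[(ii)] Almost surely, whenever $u$ and $v$ are arms of crosses $i\ne j$ with $|u\times v|\ge1/4$, the function $(X_i-X_j)\cdot(u\times v)$ does not take both a positive and a negative value on any time interval on which $|X_i-X_j|\le1/10$.
\item[(iii)] For all integers $k\ge0$ and all $s>0$,
\begin{align*}
\E\,\#\Big\{i:\,x_i\in[0,1]^3,\ \sup_{k\le t\le k+1}|X_i(t)-X_i(k)|>s\Big\}\le Kne^{-s/K}.
\end{align*}
\end{enumerate}
\end{definition}

In both examples below $\Lambda$ is finite and large. We first sample the Poisson number $N$ of crosses on the torus and their frames. Then $\Omega\subset(\R^3/\Lambda\Z^3)^N$ denotes the open set of centres for which the crosses are pairwise disjoint. Its complement is a Lebesgue null set. In both examples $K$ is an absolute constant.

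\begin{example}[Newtonian crosses]\label{exN}
The crosses start uniformly in $\Omega$ with independent standard Gaussian velocities. They move freely, and at a collision the component of the relative velocity normal to the two colliding arms is reversed. This is the dynamics simulated in \cite{KDF05,CDF08}. It is a billiard flow with finitely many flat walls, so it is defined almost everywhere and preserves the initial distribution (see \cite[Chapter 6]{CFS82}). Thus (i) and (ii) hold. By Jensen's inequality and stationarity, the velocity $V$ of a given cross satisfies $\E\exp(\int_k^{k+1}|V(t)|\,\mathrm dt)\le\E\exp|V(0)|<\infty$. This gives (iii).
\end{example}

\begin{example}[Brownian crosses]\label{exB}
Consider the stationary reflected Brownian motion associated with the Dirichlet form $\int_\Omega|\nabla F|^2$ on $H^1(\Omega)$. Since the walls are two-sided, it is constructed on a compactification of $\Omega$ on which the form is regular (see \cite{Fu67,Ch93}). It is reversible with respect to the uniform distribution, which gives (i). For $F\in H^1(\Omega)$, the values of $F$ along the process have a continuous version.

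To check (ii), take arms $u,v$ as in that condition. Let $\chi$ be smooth, equal to $1$ on $B(0,1/10)$ and supported in $B(0,1/9)$. The function $F:=\chi(X_i-X_j)\,\mathrm{sign}((X_i-X_j)\cdot(u\times v))$, read on the torus, is smooth on $\Omega$ with bounded gradient. On an interval as in (ii), its continuous version equals $\pm1$ at all rational times and is therefore constant. This gives (ii).

The Lyons--Zheng decomposition (see \cite{LZ88} and \cite[Section 5.7]{FOT11}), applied to the local coordinates, states that for $0\le t\le T$,
\begin{align}
X_i(t)-X_i(0)=\tfrac12M_i(t)-\tfrac12\big(\widehat M_i(T)-\widehat M_i(T-t)\big).\label{LZ}
\end{align}
Here the martingale parts $M_1,\dots,M_N$ are independent Brownian motions with $\E|M_i(t)|^2=6t$, independent of the initial configuration. The $\widehat M_i$ are the same functionals of the process reversed at time $T$. In particular, (iii) holds.
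\end{example}

\subsection{Approximate dilations}
In what follows, $C$ and the constants in $O(\cdot)$ are absolute, and their values may change from line to line. The next lemma says that a map that nearly preserves directions is nearly a dilation.

\begin{lemma}\label{lemdil}
Let $Z\subset\R^3$ be a ball or a two-dimensional square of diameter $\ell$. Let $E\subset Z$ be such that every point of $Z$ is within distance $\ell/100$ of $E$. If $f:E\to\R^3$ satisfies
\begin{align*}
|(f(x)-f(y))\times(x-y)|\le\kappa\ell^2,\quad x,y\in E,
\end{align*}
then there are $\lambda\in\R$ and $b\in\R^3$ with $|f(x)-\lambda x-b|\le C\kappa\ell$ for all $x\in E$.
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. Choose $a_1,a_2,a_3\in E$ within distance $1/100$ of the vertices of an equilateral triangle of side $1/2$ in $Z$. Choose $\lambda$ and $b$ such that $g(x):=f(x)-\lambda x-b$ satisfies $g(a_1)=0$ and $g(a_2)\perp a_2-a_1$. Since $g$ obeys the same hypothesis as $f$, we get $|g(a_2)|\le C\kappa$.

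For any vectors $w,w_1,w_2$ we have $|w|\,|w_1\times w_2|\le|w\times w_1|\,|w_2|+|w\times w_2|\,|w_1|$. Take $w=g(x)$, $w_1=x-a_i$ and $w_2=x-a_j$. If $g(a_i)$ and $g(a_j)$ are $O(\kappa)$, it follows that $g(x)=O(\kappa)$ for all $x\in E$ at distance at least $1/20$ from the line through $a_i$ and $a_j$. This applies first to $x=a_3$. It then applies to all $x\in E$, because every point is at distance at least $1/20$ from one of the three lines.
\end{proof}

\section{General result on caging}\label{s3}
The following theorem is our main result.

\begin{theorem}\label{thcage}
For every $\eps\in(0,1/10]$ there is $c>0$ with the following property. Let
\begin{align}
L:=\lfloor\exp(cn^{1/7})\rfloor,\qquad T:=\lfloor\exp(\sqrt L)\rfloor.\label{defLT}
\end{align}
Consider an admissible dynamics with constant $K$, density $n\ge n_0(\eps,K)$ and period $\Lambda\in[20L,\infty]$.
\begin{enumerate}
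\item[(a)] With probability at least $1-T^{-10}$, all crosses $i,j$ that start in $[-L/2,L/2]^3$ satisfy
\begin{align*}
\sup_{0\le t\le T}|X_i(t)-X_j(t)|\le8L.
\end{align*}
\item[(b)] With probability at least $1-1/L$, all crosses $i,j$ that start in $B(0,1)$ satisfy
\begin{align*}
\sup_{0\le t\le T}\big|(X_i(t)-X_j(t))-(x_i-x_j)\big|\le\eps.
\end{align*}
\end{enumerate}
\end{theorem}

Part (b) shows that the local structure is frozen for a doubly exponential time. Part (a) confines the crosses less tightly, but its exceptional probability is also doubly exponentially small. For instance, the probability of a cavity of volume $V$ at a given place is $e^{-nV}$. So the conclusion of (a) holds with probability at least $1-2T^{-9}$ even conditionally on an initial cavity of volume $V\le\sqrt L/n$.

The proof has four steps. First we show that the crosses in a small, well filled ball can essentially only be translated and dilated. Next we show that such a cluster cannot be entered by other crosses. We then glue clusters into the surface of a large cube. The dilation factors of the clusters differ only by a multiple of the logarithm of the size of the cube, and this allows an exponentially large cube. Finally, the resulting shell encloses an essentially fixed number of crosses. It can therefore change its size only through a density fluctuation in an exponentially large volume.

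We fix
\begin{align*}
\rho:=10^{-3},\qquad r:=10^{-5},\qquad\eta:=n^{-1/7},
\end{align*}
and assume throughout that $n$ is large. For $p\in\R^3$, the \emph{cluster} $\B_p$ is the set of crosses that start in $B(p,\rho)$. For a frame $R$, let $\B_{p,R}$ consist of those crosses in $\B_p$ whose frame is $\eta$-close to $R$. We call $p$ \emph{good} if for every $x\in B(p,\rho)$ and every frame $R$, some $i\in\B_{p,R}$ satisfies $|x_i-x|\le\eta$. The space of pairs $(x,R)$ is six-dimensional. A union bound over an $\eta/2$-net of this space gives, with an absolute constant $c_1>0$,
\begin{align}
\P(p\text{ is not good})\le C\eta^{-6}\exp(-c_1n\eta^6)=Cn^{6/7}\exp(-c_1n^{1/7}).\label{pgood}
\end{align}
We say that $\B_p$ is \emph{compact up to time $t$} if $|X_k(s)-X_l(s)|\le1/10$ for all $k,l\in\B_p$ and all $s\le t$. The next three lemmas are deterministic and use only Definition \ref{defadm}(ii).

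\begin{lemma}\label{lemcluster}
Let $p$ be good and let $\B_p$ be compact up to time $t$. Then there are $\lambda_p(t)\in\R$ and $b_p(t)\in\R^3$ such that
\begin{align}
X_i(t)=\lambda_p(t)x_i+b_p(t)+O(\eta),\quad i\in\B_p.\label{local}
\end{align}
\end{lemma}

\begin{proof}
We write $y_i:=X_i(t)$. All differences $x_k-x_l$ and $y_k-y_l$ in the cluster have length at most $1/10$.

\emph{Preservation of order.} Let $\nu$ be a unit vector. Assume that $k,l\in\B_p$ have arms within distance $\eta$ of unit vectors $v_k,v_l\perp\nu$. We claim that for a sufficiently large absolute constant $C_1$,
\begin{align}
(x_k-x_l)\cdot\nu\ge C_1\eta\quad\Longrightarrow\quad(y_k-y_l)\cdot\nu\ge-C\eta.\label{order}
\end{align}
Choose a unit vector $v\perp\nu$ with $|v\times v_k|,|v\times v_l|\ge1/\sqrt2$. Since $p$ is good, some $m\in\B_p$ starts within $\eta$ of $(x_k+x_l)/2$ and has an arm within $\eta$ of $v$. The vector product of the chosen arms of $k$ and $m$ has length at least $1/4$. It is a multiple of a unit vector $\nu'=\nu+O(\eta)$. If $C_1$ is large, then $(x_k-x_m)\cdot\nu'>0$. By Definition \ref{defadm}(ii) we get $(y_k-y_m)\cdot\nu'\ge0$, and hence $(y_k-y_m)\cdot\nu\ge-C\eta$. In the same way $(y_m-y_l)\cdot\nu\ge-C\eta$. Adding the two bounds proves \eqref{order}.

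\emph{Crosses with similar frames.} Let $R=(u_1,u_2,u_3)$ and $k,l\in\B_{p,R}$. Put $w:=x_k-x_l$ and $w':=y_k-y_l$. Fix $\alpha$ and write the projection of $w$ onto $u_\alpha^\perp$ as $af_1$, where $a\ge0$ and $f_1,f_2$ is an orthonormal basis of $u_\alpha^\perp$. Then
\begin{align*}
|u_\alpha\cdot(w\times w')|=a\,|w'\cdot f_2|.
\end{align*}
This is $O(\eta)$ if $a<2C_1\eta$. Otherwise put $s:=C_1\eta/a\le1/2$ and apply \eqref{order} to the two vectors $\nu=sf_1\pm\sqrt{1-s^2}f_2$. We obtain $|w'\cdot f_2|\le C(\eta+s)$, so the expression is again $O(\eta)$. Hence $|w\times w'|\le C\eta$. By Lemma \ref{lemdil} there are $\lambda_R$ and $b_R$ with
\begin{align}
y_i=\lambda_Rx_i+b_R+O(\eta),\quad i\in\B_{p,R}.\label{sameframe}
\end{align}
Since two of these crosses start at distance at least $\rho$, we have $|\lambda_R|\le C$.

\emph{Comparison of different frames.} Let $d(x):=(\lambda_R-\lambda_I)x+b_R-b_I$ and $x\in B(p,\rho/2)$. Suppose that $u_\alpha\times e_\beta\neq0$, and let $\nu$ be either unit vector parallel to it. Choose $k\in\B_{p,R}$ starting within $\eta$ of $x+(C_1+2)\eta\nu$, and $l\in\B_{p,I}$ starting within $\eta$ of $x$. Then \eqref{order} and \eqref{sameframe} give $d(x)\cdot\nu\ge-C\eta$. Thus $|d(x)\cdot(u_\alpha\times e_\beta)|\le C\eta$ for all $\alpha,\beta$, and \eqref{nine} yields $|d(x)|\le C\eta$. As $d$ is affine, this bound extends to $B(p,\rho)$. Every $i\in\B_p$ lies in $\B_{p,R}$ for its own frame $R$. Hence \eqref{local} holds with $\lambda_p(t):=\lambda_I$ and $b_p(t):=b_I$.
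\end{proof}

For each good point $p$ we fix a cross that starts within distance $\eta$ of $p$. We call it the \emph{anchor} of $p$ and denote its trajectory by $A_p$.

\begin{lemma}\label{lemcapture}
Let $p$ be good, let $\B_p$ be compact up to time $\tau$, and assume that $\lambda_p(t)\in[1/2,3/2]$ for all $t\le\tau$. Let $j$ be any cross with $|X_j(s)-A_p(s)|\le\rho/20$ for some $s\in[0,\tau]$. Then $|X_j(t)-A_p(t)|\le3\rho$ for all $t\in[0,\tau]$.
\end{lemma}

\begin{proof}
Let $(u_\alpha)$ be the frame of $j$ and put $d:=X_j-A_p$. Let $J$ be the maximal subinterval of $[0,\tau]$ that contains $s$ and on which $|d|\le1/20$.

Consider a pair $(\alpha,\beta)$ with $|u_\alpha\times e_\beta|\ge\sqrt2/3$, and let $\nu$ be either unit vector parallel to $u_\alpha\times e_\beta$. Choose $k\in\B_{p,I}$ starting within $\eta$ of $p+\rho\nu/2$. By \eqref{local},
\begin{align*}
X_k(t)-A_p(t)=\lambda_p(t)\rho\nu/2+O(\eta),\quad t\le\tau.
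\end{align*}
The arm $u_\alpha$ of $j$ and the $\beta$th arm of $k$ have a vector product of length at least $1/4$ and a common unit normal $\nu'=\nu+O(\eta)$. At time $s$ we have $(X_k-X_j)\cdot\nu'\ge\rho/4-\rho/20-C\eta>0$. On $J$ we have $|X_k-X_j|\le1/10$, and hence $(X_k-X_j)\cdot\nu'\ge0$. It follows that $d\cdot\nu\le3\rho/4+C\eta\le\rho$ on $J$.

By \eqref{nine}, for each $t$ some pair satisfies $|d(t)\cdot(u_\alpha\times e_\beta)|\ge\sqrt2\,|d(t)|/3$. If $d(t)\ne0$, this pair is among those just considered. Thus $|d|\le3\rho<1/20$ on $J$, and by continuity $J=[0,\tau]$.
\end{proof}

Now let $Q$ be a cube of side $2M$ with an integer $M\ge2$. It may have any position and orientation. We use coordinates in which $Q=[-M,M]^3$, and we call the points of $r\Z^3\cap\partial Q$ its \emph{nodes}. The cube is \emph{good} if all its nodes are good. In this case we split every elementary square of side $r$ on $\partial Q$ into two triangles. We define $\Phi_t:\partial Q\to\R^3$ by $\Phi_t(p):=A_p(t)$ at the nodes and by affine interpolation on the triangles. With $p_\pm:=(\pm M,0,0)$ we put
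\begin{align*}
\lambda(t):=\frac{(A_{p_+}(t)-A_{p_-}(t))\cdot(1,0,0)}{2M},\qquad b(t):=\frac{A_{p_+}(t)+A_{p_-}(t)}2.
\end{align*}
The objects $\Phi_t$, $\lambda(t)$ and $b(t)$ are continuous in $t$.

\begin{lemma}\label{lemshell}
Let $Q$ be good and let the clusters of all its nodes be compact up to time $t$. Then there is an absolute constant $C_2$ such that, for all $y\in\partial Q$ and all nodes $p$,
\begin{align}
|\Phi_t(y)-\lambda(t)y-b(t)|\le C_2\eta M,\qquad|\lambda_p(t)-\lambda(t)|\le C_2\eta\log M.\label{global}
\end{align}
\end{lemma}

\begin{proof}
We omit $t$ from the notation. Let $S$ be an elementary square with vertex $p$. The anchors of all four vertices of $S$ belong to $\B_p$. Hence Lemma \ref{lemcluster} gives
\begin{align}
\Phi(y)=\lambda_py+b_p+O(\eta),\qquad D\Phi=\lambda_p\,\mathrm{id}+O(\eta)\quad\text{on }S.\label{elem}
\end{align}
Let $y$ and $z$ lie in the same face $F$ of $Q$. Integrating the derivative along the segment $[y,z]$, we see that $\Phi(y)-\Phi(z)$ is a multiple of $y-z$ up to an error $O(\eta|y-z|)$. Thus
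\begin{align*}
|(\Phi(y)-\Phi(z))\times(y-z)|\le C\eta|y-z|^2.
\end{align*}
By Lemma \ref{lemdil}, for every square $S\subset F$ of side $\ell$ there are $\lambda_S$ and $b_S$ with $\Phi(y)=\lambda_Sy+b_S+O(\eta\ell)$ on $S$. For an elementary square with vertex $p$ we may take $\lambda_S=\lambda_p$.

If $S'\subset S$ and the side of $S'$ is at least half that of $S$, then comparing the two approximations on $S'$ gives $|\lambda_S-\lambda_{S'}|\le C\eta$. Every elementary square of $F$ is joined to $F$ by a chain of at most $C\log M$ such inclusions. Hence $|\lambda_p-\lambda_F|\le C\eta\log M$ for all nodes $p\in F$.

Two adjacent faces $F,F'$ share an edge of length $2M$. Therefore $\lambda_F-\lambda_{F'}=O(\eta)$ and $b_F-b_{F'}=O(\eta M)$. Evaluating at $p_\pm$, we find that $\lambda_F=\lambda+O(\eta)$ and $b_F=b+O(\eta M)$ for all six faces. This proves \eqref{global}.
\end{proof}

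We can now choose the parameters. Put $\delta:=\eps/11$, and define $L$ and $T$ by \eqref{defLT} with
\begin{align*}
c:=\min\{c_1/5,\ \delta/(2C_2)\}.
\end{align*}
From now on $L\le M\le2L$. For large $n$ we then have
\begin{align}
C_2\eta\log M\le\delta,\qquad C_2\eta<\delta,\qquad\delta L\ge1.\label{param}
\end{align}
We call $Q$ \emph{regular} if the following two conditions hold in the coordinates of $Q$.
\begin{enumerate}
\item[(R1)] Every cross $i$ that starts within distance $1$ of $Q$ satisfies $|X_i(t)-X_i(k)|\le\delta L$ for all integers $0\le k<T$ and all $t\in[k,k+1]$.
\item[(R2)] At every integer time $k\le T$, every cube $z+aQ$ with $|z|\le TL$ and $a\in[1/2,2]$ contains between $(1-\delta)na^3|Q|$ and $(1+\delta)na^3|Q|$ centres. Here $|Q|$ is the volume of $Q$.
\end{enumerate}

\begin{lemma}\label{lemtrap}
Let $Q$ be good and regular. Then for all $t\le T$ the clusters of all nodes are compact up to time $t$, and
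\begin{align}
|\lambda(t)-1|\le4\delta,\qquad|\lambda_p(t)-1|\le5\delta\quad\text{for all nodes }p.\label{nearone}
\end{align}
Moreover, every cross that starts in $(1-\delta)Q$ has its centre in $b(t)+(\lambda(t)+\delta)Q$ at time $t$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time in $[0,T]$ at which $|\lambda(t)-1|\ge1/10$ or the centres of one of the clusters form a set of diameter at least $1/10$. If there is no such time, let $\tau:=T$. Neither condition holds at time $0$. By continuity, Lemmas \ref{lemcluster} and \ref{lemshell} apply for all $t\le\tau$. By \eqref{global} and \eqref{param} we have $\lambda_p(t)\in[1/2,3/2]$ for these $t$. Hence \eqref{local} shows that all clusters have diameter at most $3\rho+C\eta<1/10$ on $[0,\tau]$.

\emph{The shell cannot be crossed.} Let $t\le\tau$. By \eqref{elem}, every point of $\Phi_t(\partial Q)$ is within distance $3r\le\rho/20$ of some anchor $A_p(t)$. If $X_j(t)\in\Phi_t(\partial Q)$, then Lemma \ref{lemcapture} gives $|x_j-p|\le3\rho+\eta<1$. Thus a cross $j$ that starts at distance at least $1$ from $\partial Q$ does not meet $\Phi_t(\partial Q)$ with its centre for any $t\le\tau$. For such $j$, the degree of the map
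\begin{align*}
\partial Q\to\mathbb S^2,\quad y\mapsto\frac{\Phi_t(y)-X_j(t)}{|\Phi_t(y)-X_j(t)|},
\end{align*}
does not depend on $t\in[0,\tau]$.

Since $\Phi_0$ is within $\eta$ of the identity, this degree is $1$ if $x_j\in(1-\delta)Q$, and it is $0$ if $x_j\notin(1+\delta)Q$. At time $t$, the map $\Phi_t$ is at distance less than $\delta M$ from $y\mapsto\lambda(t)y+b(t)$, by \eqref{global} and \eqref{param}. A linear homotopy shows that the degree is $1$ if $X_j(t)\in b(t)+(\lambda(t)-\delta)Q$, and that it is $0$ if $X_j(t)\notin b(t)+(\lambda(t)+\delta)Q$. Consequently, for all crosses $j$ and all $t\le\tau$,
\begin{align}
x_j\in(1-\delta)Q\quad&\Longrightarrow\quad X_j(t)\in b(t)+(\lambda(t)+\delta)Q,\label{in}\\
X_j(t)\in b(t)+(\lambda(t)-\delta)Q\quad&\Longrightarrow\quad x_j\in(1+\delta)Q.\label{out}
\end{align}

\emph{The shell keeps its size.} Let $k\le\tau$ be an integer. By (R1) we have $|b(k)|\le\eta+k\delta L\le TL$. We count the centres on both sides of \eqref{in} and \eqref{out} by means of (R2). This gives
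\begin{align*}
(1-\delta)^4\le(1+\delta)(\lambda(k)+\delta)^3,\qquad(1-\delta)(\lambda(k)-\delta)^3\le(1+\delta)^4.
\end{align*}
Since $\delta\le1/100$, it follows that $|\lambda(k)-1|\le3\delta$. By (R1), the function $\lambda$ differs from $\lambda(k)$ by at most $\delta L/M\le\delta$ on $[k,k+1]$ when $k<T$. Hence $|\lambda(t)-1|\le4\delta<1/10$ for all $t\le\tau$.

So neither stopping condition holds at time $\tau$, and therefore $\tau=T$. The assertions now follow from \eqref{global}, \eqref{param} and \eqref{in}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcage}]
Let $Q$ be a deterministic cube of side $2M$ with an integer $M\in[L,2L]$. Since $\Lambda\ge20L$, all cubes in (R2) have diameter less than $\Lambda$. Within each of them the centres thus form an ordinary Poisson process.

\emph{The probability of goodness.} The cube has at most $CL^2$ nodes. By \eqref{pgood} and $c\le c_1/5$,
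\begin{align}
\P(Q\text{ is not good})\le CL^2n^{6/7}L^{-5}\le L^{-2}.\label{pQ}
\end{align}

\emph{The probability of regularity.} By Definition \ref{defadm}(iii) and translation invariance, (R1) fails with probability at most $CL^3TKne^{-\delta L/K}$. For (R2), approximate each cube from inside and outside by cubes with integer vertices. This changes its volume by a factor $1+O(1/L)$. It therefore suffices to control at most $CT^4L^4$ Poisson variables, up to a relative error $\delta/2$. Each has mean at least $nL^3/2$, so by the Chernoff bound each deviates with probability at most $2\exp(-\delta^2nL^3/C)$. Since $T\le e^{\sqrt L}$, we obtain for $n\ge n_0(\eps,K)$ that
\begin{align}
\P(Q\text{ is not regular})\le T^{-12}.\label{preg}
\end{align}

\emph{Proof of (a).} Consider the cubes $Q_M:=[-M,M]^3$ for $M=L,\dots,2L$. The balls $B(p,\rho)$ around the nodes of different cubes are disjoint, also modulo $\Lambda\Z^3$. So the events that these cubes are good are independent. By \eqref{pQ} and \eqref{preg}, one of the cubes is good and all of them are regular, except on an event of probability at most
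\begin{align*}
L^{-2L}+(L+1)T^{-12}\le T^{-10}.
\end{align*}
Apply Lemma \ref{lemtrap} to a good cube $Q_M$. Since $[-L/2,L/2]^3\subset(1-\delta)Q_M$, at every time $t\le T$ the crosses in question have their centres in a common cube of side at most $4L(1+5\delta)$. Its diameter is less than $8L$.

\emph{Proof of (b).} Cover $B(0,1)$ by an absolute number of balls of radius $\rho/2$ with centres in $B(0,1)$. For each pair $x,y$ of centres choose a cube of side $2L$ that has $x$ and $y$ on one of its faces. By \eqref{pQ} and \eqref{preg}, all these cubes are good and regular with probability at least $1-1/L$.

Assume this event. Let $x_i\in B(x,\rho/2)$ and $x_j\in B(y,\rho/2)$, and let $p,p'$ be nodes on that face within distance $r$ of $x,y$. Then $i\in\B_p$ and $j\in\B_{p'}$. For $t\le T$, \eqref{local} and \eqref{nearone} give
\begin{align*}
|X_i(t)-A_p(t)-(x_i-p)|\le5\delta\rho+C\eta,
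\end{align*}
and the same holds for $j$ and $p'$. Integrating \eqref{elem} along $[p,p']$ and using \eqref{nearone}, we get
\begin{align*}
|A_p(t)-A_{p'}(t)-(p-p')|\le(5\delta+C\eta)(2+2r).
\end{align*}
The three errors add up to at most $11\delta=\eps$.
\end{proof}

\section{Self-diffusion of Brownian crosses}\label{s4}
In this section we consider the Brownian crosses of Example \ref{exB} on the torus of side $\Lambda$. The mean square displacement of a typical cross and the \emph{self-diffusion coefficient} are defined by
\begin{align*}
m(t):=\frac1{n\Lambda^3}\,\E\sum_{i:\,x_i\in[0,\Lambda)^3}|X_i(t)-X_i(0)|^2,\qquad D(n,\Lambda):=\limsup_{t\to\infty}\frac{m(t)}{6t}.
\end{align*}
Without interaction we would have $m(t)=6t$ and $D=1$. By \eqref{LZ} we always have $m(t)\le6t$.

\begin{theorem}\label{thdiff}
There is an absolute constant $c'>0$ such that for all sufficiently large $n$,
\begin{align*}
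\limsup_{\Lambda\to\infty}D(n,\Lambda)\le\exp\big(-\exp(c'n^{1/7})\big).
\end{align*}
In particular, $\limsup_{\Lambda\to\infty}D(n,\Lambda)=o(e^{-an})$ as $n\to\infty$ for every $a>0$.
\end{theorem}

Theorem \ref{thcage} controls only relative positions. To pass to absolute displacements, we show that a cross has to move together with a very large number of other crosses, whose driving noises average out. Let $L$ and $T$ be given by Theorem \ref{thcage} with $\eps=1/10$, and let $\Lambda\ge T$. Put
\begin{align*}
\ell:=T^{1/8},\qquad\mathcal I:=\{i:\,x_i\in[0,\ell)^3\},\qquad\Delta_i:=X_i(T)-X_i(0).
\end{align*}

\begin{lemma}\label{lemchain}
There is an event $G$ with $\P(G^c)\le T^{-9}$ on which $|\Delta_i-\Delta_j|\le C\ell$ for all $i,j\in\mathcal I$.
\end{lemma}

\begin{proof}
Cover $[0,\ell)^3$ by a rectangular array of at most $C(\ell/L)^3$ grid cubes of side $L/2$. Let $G$ be the event that each grid cube contains an initial centre, and that the conclusion of Theorem \ref{thcage}(a) holds for every cube of side $L$ that has its vertices on the grid and meets the array. By translation invariance,
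\begin{align*}
\P(G^c)\le C\ell^3\big(e^{-nL^3/8}+T^{-10}\big)\le T^{-9}.
\end{align*}
On $G$, any $i,j\in\mathcal I$ are joined by a chain of at most $C\ell/L$ crosses in which consecutive members start in a common cube of side $L$ of this kind. At time $T$, consecutive members are at distance at most $8L$. Hence $|X_i(T)-X_j(T)|\le C\ell$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdiff}]
We write $M_i:=M_i(T)$, $\widehat M_i:=\widehat M_i(T)$ and $\mu:=n\ell^3=\E\,\#\mathcal I$. By \eqref{LZ} we have $\Delta_i=(M_i-\widehat M_i)/2$. Time reversal preserves the law of the process, changes the sign of $\Delta_i$ and exchanges $M_i$ and $\widehat M_i$. For sums over all crosses on the torus it follows that
\begin{align*}
\E\sum_i\Delta_i\cdot\widehat M_i=-\E\sum_i\Delta_i\cdot M_i,\qquad\text{and hence}\qquad\E\sum_i|\Delta_i|^2=\E\sum_i\Delta_i\cdot M_i.
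\end{align*}
By translation invariance, the last identity remains true for sums over $\mathcal I$. Let $\bar\Delta$ be the average of $\Delta_i$ over $i\in\mathcal I$, with $\bar\Delta:=0$ if $\mathcal I$ is empty. Then $\mu\,m(T)=U_1+U_2$, where
\begin{align*}
U_1:=\E\Big[\bar\Delta\cdot\sum_{i\in\mathcal I}M_i\Big],\qquad U_2:=\E\sum_{i\in\mathcal I}(\Delta_i-\bar\Delta)\cdot M_i.
\end{align*}

\emph{The collective term.} Given the initial configuration, the $M_i$ are independent and centred. So the conditional second moment of $\sum_{i\in\mathcal I}M_i$ is $6T\,\#\mathcal I$. Moreover, $\#\mathcal I\,|\bar\Delta|^2\le\sum_{i\in\mathcal I}|\Delta_i|^2$. The Cauchy--Schwarz inequality gives
\begin{align*}
U_1\le\big(6T\mu\,m(T)\big)^{1/2}.
\end{align*}

\emph{The relative term.} By \eqref{LZ} and translation invariance, $\E\sum_{i\in\mathcal I}|\Delta_i|^4\le C\mu T^2$. Also $\E[\#\mathcal I\,\mathbf 1_{G^c}]\le C\mu\,\P(G^c)^{1/2}\le C\mu T^{-9/2}$. Using Lemma \ref{lemchain} on $G$ and the Cauchy--Schwarz inequality on $G^c$, we find
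\begin{align*}
\E\sum_{i\in\mathcal I}|\Delta_i-\bar\Delta|^2\le C\mu\ell^2+\E\Big[\mathbf 1_{G^c}\sum_{i\in\mathcal I}|\Delta_i|^2\Big]\le C\mu\ell^2+C\mu T^{-5/4}\le C\mu\ell^2.
\end{align*}
Since $\E\sum_{i\in\mathcal I}|M_i|^2=6\mu T$, it follows that $U_2\le C\mu\ell\sqrt T$.

The two estimates give $m(T)\le(6Tm(T)/\mu)^{1/2}+C\ell\sqrt T$, and therefore
\begin{align}
m(T)\le C\big(T\ell^{-3}+\ell\sqrt T\big)\le CT^{5/8}.\label{mT}
\end{align}

\emph{Passage to infinite time.} Condition on the number of crosses and on their frames, and fix a cross $i$. Let $(P_t)$ be the transition semigroup, and let $\varphi$ be the conditional mean of $\Delta_i$ given the initial state. By reversibility, the conditional mean of $\Delta_i$ given the state at time $T$ is $-\varphi$, evaluated at that state. By the Markov property, for $k\ge1$,
\begin{align*}
\E\big[\Delta_i\cdot\big(X_i((k+1)T)-X_i(kT)\big)\big]=-\langle\varphi,P_{(k-1)T}\varphi\rangle\le0,
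\end{align*}
because $P_t$ is a positive semidefinite operator on $L^2$. By stationarity, any two increments over distinct intervals $[kT,(k+1)T]$ thus have a non-positive expected scalar product. Hence $m(kT)\le k\,m(T)$. For $kT\le t<(k+1)T$ we get $\sqrt{m(t)}\le\sqrt{k\,m(T)}+\sqrt{6T}$. Together with \eqref{mT}, this yields
\begin{align*}
D(n,\Lambda)\le\frac{m(T)}{6T}\le CT^{-3/8},\quad\Lambda\ge T.
\end{align*}
By \eqref{defLT}, the right-hand side is at most $\exp(-\exp(c'n^{1/7}))$ for $c':=c/3$ and all large $n$.
\end{proof}

\end{document}
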